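\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\osc}{\mathcal{O}}
\newcommand{\dks}{\mathcal{KS}}
\newcommand{\f}{\mathrm{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Regularity of the limiting eigenvalue distribution\\ of heavy-tailed Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Biswas and Sen proved that the eigenvalue distribution of a symmetric Toeplitz matrix with i.i.d.\ entries of tail index $\alpha\in(0,2)$ converges in law to a random probability measure, and asked whether this measure is absolutely continuous. We show that its distribution function is almost surely of H\"older class $C^\beta$ for every $\beta<\alpha$. For $1<\alpha<2$ this yields a bounded, H\"older continuous density and answers their question. For $\alpha\le1$ it rules out atoms, but absolute continuity remains open. The $C^\beta$ norm has finite moments of all orders if $\beta<\alpha$, and does not if $\beta>\alpha$. We also strengthen the convergence to the Kolmogorov--Smirnov distance, with a polynomial rate for Pareto-type tails. The same method shows that the limit for entries of finite variance has a H\"older continuous density.
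\end{abstract}

\section{Introduction}

A symmetric Toeplitz matrix of size $N$ is determined by only $N$ numbers. When these are chosen independently at random, one obtains one of the simplest random matrix models for which no closed equation for the limiting Stieltjes transform is known. As a result, it has been much easier to prove that the eigenvalues have a limiting distribution than to say what this distribution looks like.

For entries of unit variance, the existence of a deterministic and universal limit $\gamma$ was asked for in \cite{Bai} and proved in \cite{BDJ,HM}. Other proofs and extensions appear in \cite{LW,BV}. Bryc, Dembo and Jiang \cite[Remark 1.1]{BDJ} conjectured that $\gamma$ has a smooth density. Sen and Vir\'ag \cite{SV} proved that it has a bounded density. Their proof is a spectral averaging argument, and it rests on the independence of the eigenvalues of a Gaussian circulant matrix. As far as we know, continuity of the density has not been established before.

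For entries with tail index $\alpha\in(0,2)$, the limit for Wigner matrices is deterministic, and its density can be studied through a fixed point equation \cite{BG,BDG}. For circulant matrices the limit is random but explicit \cite{BGHS}; see also \cite{FL}. The Toeplitz case was treated by Biswas and Sen \cite{BS}, whose work is the closest to ours. They proved convergence in law to a random measure $\nu^\omega$, where the environment $\omega$ records the sizes and positions of the largest entries. They showed that $\nu^\omega$ is symmetric and subgaussian, and that its support is bounded exactly when $\alpha<1$. They left its absolute continuity as an open problem, pointing out that the limiting circulant eigenvalues are not independent given $\omega$. We know of no earlier result on the regularity of $\nu^\omega$, including the absence of atoms.

In this article we solve this problem for $1<\alpha<2$, prove H\"older regularity for every $\alpha$, and use it to obtain a stronger limit theorem. The idea is that a diagonal close to the main diagonal commutes with every Toeplitz matrix up to an error of small rank. Such a diagonal therefore acts on the spectrum almost like a random multiple of the identity, that is, by convolution. The diagonals carrying an entry of size about $\eta$ are spaced about $\eta^\alpha N$ apart. Using the first few of them, we show that the distribution function of $\nu^\omega$ is smooth on the scale $\eta$ up to an error of about $\eta^\alpha$. This produces a density as soon as $\alpha>1$. The rank bound is the classical displacement property of Toeplitz matrices \cite{KKM}. The strategy of proving regularity by comparison, at each scale, with a model containing an independent additive noise comes from work on stochastic differential equations \cite{FP,DR}.

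We now set up the notation. Let $(a_k)_{k\ge0}$ be i.i.d.\ real random variables such that
\begin{equation}\label{eq:tail}
\P(|a_0|\ge t)=t^{-\alpha}\ell(t),
\end{equation}
where $0<\alpha<2$ and $\ell$ is slowly varying at infinity. For the rate of convergence, and only there, we shall assume that for some $\ell_\infty,\kappa>0$,
\begin{equation}\label{eq:pareto}
\ell(t)=\ell_\infty+O(t^{-\kappa})\qquad\text{as }t\to\infty.
\end{equation}
Write $[N]=\{0,\ldots,N-1\}$ and $c_N=\inf\{t\ge0:\P(|a_0|\ge t)\le 1/N\}$. For $N$ large enough that $c_N>0$, put
\[
T_N=(b_{|k-l|})_{k,l\in[N]},\qquad b_k=a_k/c_N .
\]
The empirical eigenvalue distribution of a Hermitian matrix $A$ is denoted by $\mu_A$.

It will be convenient to describe the limit on $L^2[0,1]$. For $y\in[0,1]$, let $S_y$ be the truncated shift, given by $(S_yf)(x)=f(x-y)$ for $x\ge y$ and $(S_yf)(x)=0$ for $x<y$. A \emph{configuration} is a finite or countable family $(w,\xi)=(w_j,\xi_j)_j$ with $w_j\in\R$, $\xi_j\in[0,1]$ and $\sum_jw_j^2<\infty$. Given a finite configuration and phases $\theta_j\in\T=\R/2\pi\Z$, set
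\[
H(\theta)=H_{w,\xi}(\theta)=\sum_j w_j\bigl(e^{i\theta_j}S_{\xi_j}+e^{-i\theta_j}S_{\xi_j}^*\bigr).
\]
Let $\E_\theta$ denote the average over independent uniform phases, and let $\one\in L^2[0,1]$ be the constant function $1$. We define the probability measure $\nu_{w,\xi}$ by
\[
\int g\,d\nu_{w,\xi}=\E_\theta\langle \one,g(H(\theta))\one\rangle
\]
for bounded measurable $g$. For an infinite configuration, $\nu_{w,\xi}$ is the weak limit of the measures of its finite truncations. This limit exists by Lemma~\ref{lem:basic}(c) below.

Let $\Gamma_0<\Gamma_1<\cdots$ be the points of a Poisson process of rate one on $(0,\infty)$, and let $(\xi_j)_{j\ge0}$ be an independent i.i.d.\ sequence, uniform on $[0,1]$. The \emph{environment} is the random configuration $\omega=(\Gamma_j^{-1/\alpha},\xi_j)_{j\ge0}$. Its points form a Poisson process on $(0,\infty)\times[0,1]$ with intensity $\alpha w^{-1-\alpha}\,dw\,d\xi$. We write $\nu^\omega$ for the associated measure. It is the limit found in \cite{BS}, as we explain in Section~\ref{sec:BS}.

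We measure the regularity of a probability measure $\nu$ on $\R$ by the $C^\beta$ norm of its distribution function, in the form
\[
[\nu]_\beta=
\begin{cases}
\displaystyle\sup_{0<|I|\le1}\frac{\nu(I)}{|I|^\beta}, & 0<\beta\le1,\\[3ex]
\displaystyle\|\rho\|_\infty+\sup_{0<|x-y|\le1}\frac{|\rho(x)-\rho(y)|}{|x-y|^{\beta-1}}, & 1<\beta\le2.
\end{cases}
\]
In the first line $I$ ranges over intervals. In the second line $\rho$ is the continuous density of $\nu$, and $[\nu]_\beta=\infty$ if there is none. The quantity $[\nu]_\beta$ is nondecreasing in $\beta$. Finally, let $\dks(\mu,\nu)=\sup_x|\mu((-\infty,x])-\nu((-\infty,x])|$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\alpha<2$ and assume \eqref{eq:tail}.
\begin{enumerate}
\item[(a)] For all $0<\beta<\alpha$ and $1\le p<\infty$, we have $\E[\nu^\omega]_\beta^p<\infty$. In particular, $\nu^\omega$ almost surely has no atoms. If $1<\alpha<2$, then almost surely $\nu^\omega$ is absolutely continuous, and its density $\rho^\omega$ is bounded and H\"older continuous of every order less than $\alpha-1$.
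\item[(b)] One can construct $\omega$ and a copy of each $T_N$ on a common probability space so that
\[
\dks(\mu_{T_N},\nu^\omega)\to0\qquad\text{in probability.}
\]
\item[(c)] If \eqref{eq:pareto} also holds, there is $c=c(\alpha,\kappa)>0$ such that, in this coupling, $N^c\,\dks(\mu_{T_N},\nu^\omega)\to0$ in probability. If moreover $\alpha>1$, then for every sequence $\delta_N\to0$ with $\delta_N\ge N^{-c}$,
\[
\sup_{x\in\R}\Bigl|\frac{\mu_{T_N}((x,x+\delta_N])}{\delta_N}-\rho^\omega(x)\Bigr|\to0\qquad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

Part (b) implies the main theorem of \cite{BS}, which gives convergence in law for the weak topology. It also dispenses with the assumption made there that $\P(a_0\ge t)/\P(|a_0|\ge t)$ converges. The next theorem shows that the exponent $\alpha$ in part (a) cannot be increased, determines the support when it is unbounded, and treats the finite variance limit.

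\begin{theorem}\label{thm:further}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\alpha<\beta\le2$, then $\E[\nu^\omega]_\beta^p=\infty$ for all $p>\alpha(2+\alpha)/(\beta-\alpha)$.
\item[(b)] If $1\le\alpha<2$, then the support of $\nu^\omega$ is almost surely the whole real line.
\item[(c)] The limit $\gamma$ for entries of unit variance satisfies $[\gamma]_\beta<\infty$ for all $\beta<2$. That is, its density is H\"older continuous of every order less than one.
\end{enumerate}
\end{theorem}

We do not settle the absolute continuity of $\nu^\omega$ for $\alpha\le1$. In that range, Theorem~\ref{thm:main}(a) shows that $\nu^\omega$ gives no mass to Borel sets of Hausdorff dimension less than $\alpha$. The value $\alpha=1$ is a true threshold in the following sense: the supremum $[\nu^\omega]_1$ of the density has all moments when $\alpha>1$, and it does not when $\alpha<1$. Note that Theorem~\ref{thm:further}(a) concerns moments, and does not exclude better almost sure regularity. The conjectured smoothness of $\gamma$ also remains open.

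\subsection{Relation to the operator of Biswas and Sen}\label{sec:BS}

In \cite{BS} the limit is defined through the operator $\Pi\Lambda\Pi$ on $\ell^2(\Z)$. Here $\Pi$ projects onto the sequences whose Fourier series on $\R/\Z$ is supported in $[0,1/2]$, and $\Lambda$ is diagonal with entries $2\sum_j\Gamma_j^{-1/\alpha}\cos(2\pi(U_j+k\zeta_j))$, $k\in\Z$. The $\zeta_j$ are uniform on $[0,1/2]$ and the $U_j$ are uniform on $[0,1]$. The limit is the spectral measure at $\sqrt2\,\Pi e_0$, averaged over the $U_j$.

Under the Fourier transform, multiplication by $e^{-2\pi ik\zeta}$ becomes translation by $\zeta$. For $\zeta\le1/2$, the compression of this translation to $[0,1/2]$ is a truncated shift. Now rescale $[0,1/2]$ to $[0,1]$. The vector $\sqrt2\,\Pi e_0$ becomes $\one$, and the operator built from the first $K$ terms of the series becomes $H(\theta)$, with $\xi_j=2\zeta_j$ and $\theta_j=-2\pi U_j$. By \cite[Section 5.3]{BS} these truncations converge to $\Pi\Lambda\Pi$ in the strong resolvent sense, so the two definitions agree. Our proofs do not use this identification. In particular, Theorem~\ref{thm:main}(b) shows directly that $\nu^\omega$ is the limit in law of $\mu_{T_N}$.

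Throughout, $C$ denotes a finite constant that may change from line to line. It is absolute unless a dependence is indicated. We write $\widehat\nu(t)=\int e^{itx}\nu(dx)$, with the same convention for functions, and $s_\nu(z)=\int(x-z)^{-1}\nu(dx)$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_\f$.

\section{Roadmap for the proof of Theorem \ref{thm:main}}

\subsection{Connection between truncated shifts and Toeplitz matrices}

Let $(e_l)_{l\in[n]}$ be the standard basis of $\C^n$, and let $Z$ be the shift matrix, with $Ze_l=e_{l+1}$ for $l<n-1$ and $Ze_{n-1}=0$. As in \cite{LW}, we write Toeplitz matrices in terms of powers of $Z$. Call a finite configuration \emph{rational} if $\xi_j=k_j/n$ for some $n$ and integers $0\le k_j\le n$. To such a configuration we attach the Hermitian Toeplitz matrix
\begin{equation}\label{eq:A}
A(\theta)=\sum_jw_j\bigl(e^{i\theta_j}Z^{k_j}+e^{-i\theta_j}(Z^*)^{k_j}\bigr).
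\end{equation}
We shall use the following consequence of the Hoffman--Wielandt inequality. For Hermitian $n\times n$ matrices $A$ and $B$,
\begin{equation}\label{eq:HW}
|\widehat\mu_A(t)-\widehat\mu_B(t)|\le|t|\,n^{-1/2}\|A-B\|_\f .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $(w,\xi)$ be a finite configuration.
\begin{enumerate}
\item[(a)] The measure $\nu_{w,\xi}$ is weakly continuous in $\xi$ and does not depend on the signs of the $w_j$.
\item[(b)] Suppose that $\xi=k/n$ is rational, and let $\phi$ be uniform on $\T$. For every $\theta$ and every bounded measurable $g$,
\[
\int g\,d\mu_{A(\theta)}=\E_\phi\langle\one,g(H(\theta+\phi k))\one\rangle .
\]
Consequently $\nu_{w,\xi}=\E_\theta\,\mu_{A(\theta)}$.
\item[(c)] For any other weights $w'$, we have $|\widehat\nu_{w,\xi}(t)-\widehat\nu_{w',\xi}(t)|\le\sqrt2\,|t|\,\|w-w'\|_2$.
\item[(d)] For every Borel set $B\subseteq[0,1]$ and every $t\in\R$, we have $\E_\theta\|1_B\,e^{itH(\theta)}\one\|_2^2=|B|$.
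\end{enumerate}
\end{lemma}

\begin{proof}
The contractions $S_y$ and $S_y^*$ are strongly continuous in $y$. Hence $e^{itH(\theta)}\one$ is continuous in $(\xi,\theta)$. Changing the sign of $w_j$ amounts to adding $\pi$ to $\theta_j$. This proves (a), and it reduces (c) and (d) to rational configurations.

For a rational configuration, identify $e_l$ with the function $\sqrt n\,1_{[l/n,(l+1)/n)}$. The span of these functions is invariant under $H(\theta)$, which acts on it as $A(\theta)$, and $\one$ corresponds to $u=n^{-1/2}\sum_le_l$. With $D_\phi=\mathrm{diag}(e^{il\phi})_{l\in[n]}$ we have
\begin{equation}\label{eq:gauge}
A(\theta+\phi k)=D_\phi A(\theta)D_\phi^*,\qquad \E_\phi\,D_\phi^*uu^*D_\phi=n^{-1}I .
\end{equation}
The first claim of (b) follows. The second holds because $\theta+\phi k$ is uniform when $\theta$ is. From \eqref{eq:gauge} we also get
\[
\E_\phi|\langle e_l,e^{itA(\theta+\phi k)}u\rangle|^2=n^{-1}\|e^{-itA(\theta)}e_l\|_2^2=n^{-1}.
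\]
Thus $\E_\theta|(e^{itH(\theta)}\one)(x)|^2=1$ for almost every $x$, which is (d). Finally, let $A'(\theta)$ be the matrix built from $w'$. Orthogonality of the functions $e^{\pm i\theta_j}$ gives $\E_\theta\|A(\theta)-A'(\theta)\|_\f^2\le2n\|w-w'\|_2^2$, and (c) follows from (b) and \eqref{eq:HW}.
\end{proof}

Deleting a point from a configuration is the same as setting its weight to zero. By (c) and L\'evy's continuity theorem, $\nu_{w,\xi}$ is therefore well defined for infinite configurations and does not depend on the enumeration. Part (c) continues to hold for them.

\subsection{Decomposition into dyadic scales}

Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define Schwartz functions $\psi_0$ and $\psi$ by $\widehat\psi_0=\chi$ and $\widehat\psi(t)=\chi(t)-\chi(2t)$. Then $\widehat\psi$ is supported in $\{1/2\le|t|\le2\}$. For an integer $m\ge1$, the oscillation of a probability measure $\nu$ on the scale $2^{-m}$ is
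\[
\osc_m(\nu)=\sup_{x\in\R}\Bigl|\int\psi(2^m(x-y))\,\nu(dy)\Bigr| .
\]
It is at most $\|\psi\|_\infty$, and it is lower semicontinuous under weak convergence. The next lemma is the usual Littlewood--Paley criterion for H\"older regularity.

\begin{lemma}\label{lem:LP}
For $\beta\in(0,2)\setminus\{1\}$, we have $[\nu]_\beta\le C_\beta\bigl(1+\sup_{m\ge1}2^{m\beta}\osc_m(\nu)\bigr)$.
\end{lemma}

\begin{proof}
Let $B$ be the supremum, which we may assume to be finite. Put $g_0=\nu*\psi_0$ and $g_m=\nu*(2^m\psi(2^m\cdot))$ for $m\ge1$. Then $g_0$ and $g_0'$ are bounded by $C$, and $\|g_m\|_\infty\le B2^{m(1-\beta)}$. Moreover $g_0+\cdots+g_n=\nu*(2^n\psi_0(2^n\cdot))$. Hence $\nu(I)=\sum_{m\ge0}\int_Ig_m$ for every bounded interval $I$ whose endpoints are not atoms.

Choose a function $\tilde\psi$ whose Fourier transform is smooth, compactly supported in $\R\setminus\{0\}$, and equal to $1$ on the support of $\widehat\psi$. Then $\tilde\psi$ is the derivative of a Schwartz function, and $g_m=g_m*(2^m\tilde\psi(2^m\cdot))$ for $m\ge1$. It follows that
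\[
\|g_m'\|_\infty\le C2^m\|g_m\|_\infty,\qquad \Bigl|\int_Ig_m\Bigr|\le C\min(|I|,2^{-m})\|g_m\|_\infty .
\]
If $\beta<1$, summing the second bound gives $\nu(I)\le C|I|+C_\beta B|I|^\beta$. This extends to all intervals by enlarging them slightly. If $\beta>1$, the series $\sum_mg_m$ converges uniformly to a density $\rho$ of $\nu$, with $\|\rho\|_\infty\le C_\beta(1+B)$. For $|x-y|\le1$,
\[
|\rho(x)-\rho(y)|\le C|x-y|+CB\sum_{m\ge1}\min(1,2^m|x-y|)\,2^{m(1-\beta)}\le C_\beta(1+B)|x-y|^{\beta-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The theorem follows from three propositions. The first is the source of all our regularity results. It holds for every configuration, and it makes no assumption on the points outside the set $J$.

\begin{prop}\label{prop:smooth}
Let $(w,\xi)$ be a configuration, $m\ge1$ and $\eta=2^{-m}$. Let $J$ be a finite set of indices such that $|w_j|\le\eta/4$ and $\xi_j\le h$ for all $j\in J$, and put $V=\eta^{-2}\sum_{j\in J}w_j^2$. Then
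\[
\osc_m(\nu_{w,\xi})\le C\bigl(hV+e^{-V/5}\bigr).
\]
\end{prop}

The second proposition says that a real Toeplitz matrix with a few randomly placed diagonals has nearly the same eigenvalue distribution as the average over random phases.

\begin{prop}\label{prop:phase}
Fix $v\in\R^K$ and put $W=\|v\|_1$. Let $(\xi_j)_{j\in[K]}$ be i.i.d.\ uniform on $[0,1]$, let $k_j=\lfloor N\xi_j\rfloor$, and let $A$ be the $N\times N$ matrix $\sum_{j\in[K]}v_j(Z^{k_j}+(Z^*)^{k_j})$. Then, for all $t\in\R$,
\[
\E|\widehat\mu_A(t)-\widehat\nu_{v,\xi}(t)|\le C(1+|t|W)N^{-1/12}.
\]
\end{prop}

The third proposition couples the entries of $T_N$ with the environment.

\begin{prop}\label{prop:couple}
Assume \eqref{eq:tail} and write $\omega=(w,\xi)$. On an extension of the probability space, for each large $N$ there are a random vector $v=(v_j)_{j\in[N]}$ and a random permutation $\pi$ of $[N]$ with the following properties.
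\begin{enumerate}
\item[(i)] The pair $(v,w)$ is independent of $\xi$, and the vector defined by $b_{\pi(j)}=v_j$ has the law of $(a_k/c_N)_{k\in[N]}$.
\item[(ii)] If the integers $\lfloor N\xi_j\rfloor$, $j\in[K]$, are distinct, then $\pi(j)=\lfloor N\xi_j\rfloor$ for all $j\in[K]$.
\item[(iii)] Set $v_j=0$ for $j\ge N$ and $\varepsilon_N=(\sum_{j\ge0}(|v_j|-w_j)^2)^{1/2}$. Then $\varepsilon_N\to0$ almost surely. Under \eqref{eq:pareto}, $\varepsilon_N=O(N^{-\delta})$ almost surely for some $\delta=\delta(\alpha,\kappa)>0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By monotonicity in $\beta$, we may assume that $\beta\ne1$. Fix $m\ge1$ and let $\eta=2^{-m}$. The positions $\xi_j$ of the points of $\omega$ with $\eta/8<w_j\le\eta/4$ form a Poisson process on $[0,1]$ of rate $\lambda_m=(8^\alpha-4^\alpha)2^{m\alpha}$. Let $h_m$ be the $640m$-th smallest of these positions, and put $h_m=1$ if there are fewer than $640m$ of them.

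If $h_m<1$, apply Proposition~\ref{prop:smooth} to the $640m$ points with the smallest positions. For them $10m\le V\le40m$, so
\[
\osc_m(\nu^\omega)\le C(mh_m+e^{-2m}).
\]
This bound also holds if $h_m=1$, because $\osc_m\le\|\psi\|_\infty$. The variable $\lambda_mh_m$ is stochastically dominated by a sum of $640m$ independent standard exponential variables. Minkowski's inequality now gives
\[
\|\osc_m(\nu^\omega)\|_{L^p(\P)}\le C_{\alpha,p}\,m^22^{-m\alpha}.
\]
Hence $\sum_m2^{m\beta}\osc_m(\nu^\omega)$ belongs to $L^p(\P)$ when $\beta<\alpha$, and Lemma~\ref{lem:LP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
We use Esseen's smoothing inequality in the following form, which is a consequence of \cite[Chapter V, Theorem 1]{Pet}. For probability measures $\mu,\nu$ on $\R$ and $R>0$,
\begin{equation}\label{eq:esseen}
\dks(\mu,\nu)\le C\int_0^R\frac{|\widehat\mu(t)-\widehat\nu(t)|}{t}\,dt+C\sup_x\nu([x,x+1/R]).
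\end{equation}
Work in the coupling of Proposition~\ref{prop:couple}, and set
\[
K=\lceil N^{1/24}\rceil,\qquad r_N=\varepsilon_N+\Bigl(\sum_{j\ge K}w_j^2\Bigr)^{1/2}+N^{-1/24}.
\]
Since $\Gamma_j/j\to1$, the middle term is almost surely $O(K^{1/2-1/\alpha})$. Thus $r_N\to0$ almost surely. Under \eqref{eq:pareto}, $r_N=O(N^{-c'})$ almost surely for some $c'=c'(\alpha,\kappa)>0$.

Let $A$, $k_j$ and $W$ be as in Proposition~\ref{prop:phase} for the vector $(v_j)_{j\in[K]}$. Let $\nu'$ be the measure of the configuration $(v_j,\xi_j)_{j\in[K]}$, and put $d_N(t)=|\widehat\mu_A(t)-\widehat{\nu'}(t)|$. With probability at least $1-K^2/N$, the integers $k_j$, $j\in[K]$, are distinct and nonzero. On this event $\|T_N-A\|_\f^2\le2N\sum_{j\ge K}v_j^2\le2Nr_N^2$. We compare $T_N$ with $A$ by \eqref{eq:HW}, and $\nu'$ with $\nu^\omega$ by Lemma~\ref{lem:basic}(a) and (c). This gives
\begin{equation}\label{eq:chf}
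|\widehat\mu_{T_N}(t)-\widehat{\nu^\omega}(t)|\le2\sqrt2\,|t|\,r_N+d_N(t).
\end{equation}

Both $\mu_A$ and $\nu'$ are supported in $[-2W,2W]$, so $d_N(t)\le4|t|W$. We use this bound for $t\le1/N$, and Proposition~\ref{prop:phase} for larger $t$. Since $W\le\sqrt K\|v\|_2=O(N^{1/48})$ almost surely, we obtain
\[
\E\Bigl[\int_0^{N^{1/48}}\frac{d_N(t)}t\,dt\Bigm|v,w\Bigr]\le\frac{4W}N+CN^{-1/12}\bigl(\log N+N^{1/48}W\bigr)=O(N^{-1/24})
\]
almost surely. By the conditional Markov inequality and bounded convergence, the integral is at most $N^{-1/48}\le r_N^{1/2}$ with probability tending to one. Now insert \eqref{eq:chf} into \eqref{eq:esseen} with $R=r_N^{-1/2}\le N^{1/48}$. With probability tending to one,
\[
\dks(\mu_{T_N},\nu^\omega)\le Cr_N^{1/2}+C[\nu^\omega]_{\alpha/2}\,r_N^{\alpha/4}.
\]
By part (a), $[\nu^\omega]_{\alpha/2}$ is almost surely finite. This proves (b), and also the first claim of (c) for any $c<c'\alpha/4$. For the last claim, fix $\beta\in(1,\alpha)$. For large $N$, the supremum in (c) is at most $2N^c\,\dks(\mu_{T_N},\nu^\omega)+[\nu^\omega]_\beta\,\delta_N^{\beta-1}$, which tends to zero in probability.
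\end{proof}

\subsection{Organization of the paper}

Propositions \ref{prop:smooth}, \ref{prop:phase} and \ref{prop:couple} are established in Sections \ref{sec:smooth}, \ref{sec:phase} and \ref{sec:couple}, which can be read independently. Only Section~\ref{sec:smooth} is needed for absolute continuity. Section~\ref{sec:further} is devoted to Theorem~\ref{thm:further}.

\section{Smoothing by diagonals close to the main diagonal}\label{sec:smooth}

To prove Proposition~\ref{prop:smooth}, we move the diagonals indexed by $J$ onto the main diagonal, one at a time. The cost of each move is controlled by the displacement property of Toeplitz matrices \cite{KKM}, which we use in the following form.

\begin{lemma}\label{lem:rank}
Let $A$ be a Hermitian $n\times n$ Toeplitz matrix, let $G=(A-z)^{-1}$ with $\im z>0$, and let $S=Z^k$ with $0\le k\le n$. Then $GS-SG$ and $GS^*-S^*G$ have rank at most $2k$, while $SS^*-I$ and $S^*S-I$ have rank $k$.
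\end{lemma}

\begin{proof}
Write $A=(x_{l-l'})_{l,l'\in[n]}$. If $l\ge k$ and $l'<n-k$, then the $(l,l')$ entries of $AS$ and $SA$ both equal $x_{l-l'-k}$. So $AS-SA$ is supported on the union of $k$ rows and $k$ columns, and its rank is at most $2k$. Taking adjoints gives the same bound for $AS^*-S^*A$. The first claim now follows from the identity $GX-XG=-G(AX-XA)G$. The matrices $I-SS^*$ and $I-S^*S$ are the projections onto the first and the last $k$ coordinates.
\end{proof}

\begin{lemma}\label{lem:move}
Let $A$ be a Hermitian $n\times n$ Toeplitz matrix, let $\eta=\im z>0$, and let $w$ be real with $|w|\le\eta/4$. For $0\le k\le n$ and $\theta$ uniform on $\T$, put $X_k=w(e^{i\theta}Z^k+e^{-i\theta}(Z^*)^k)$. Then
\[
\bigl|\E_\theta\tr(A+X_k-z)^{-1}-\E_\theta\tr(A+X_0-z)^{-1}\bigr|\le168\,kw^2\eta^{-3}.
\]
\end{lemma}

\begin{proof}
Let $G=(A-z)^{-1}$, $S^+=Z^k$ and $S^-=(Z^*)^k$. Since $\|X_k\|\|G\|\le1/2$, the Neumann series $(A+X_k-z)^{-1}=\sum_{l\ge0}G(-X_kG)^l$ converges uniformly in $\theta$. The average over $\theta$ keeps only the products with equally many factors $S^+$ and $S^-$. Therefore
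\begin{equation}\label{eq:neumann}
\E_\theta(A+X_k-z)^{-1}=\sum_{r\ge0}w^{2r}\sum_{\epsilon}GS^{\epsilon_1}GS^{\epsilon_2}\cdots GS^{\epsilon_{2r}}G,
\end{equation}
where $\epsilon$ runs over the $\binom{2r}r\le4^r$ sequences with $r$ plus signs and $r$ minus signs. For $X_0$ the same formula holds with every product replaced by $G^{2r+1}$.

Fix $r\ge1$ and a sequence $\epsilon$. We turn the corresponding product into $G^{2r+1}$ in two steps. First we move $S^{\epsilon_1},\ldots,S^{\epsilon_{2r}}$, in this order, to the left of all the factors $G$. This takes $1+2+\cdots+2r=r(2r+1)$ exchanges of neighbouring factors. By Lemma~\ref{lem:rank}, each exchange alters the product by a matrix of rank at most $2k$. Next we remove the word $S^{\epsilon_1}\cdots S^{\epsilon_{2r}}$ by deleting, $r$ times, two neighbouring factors with opposite signs. Each deletion alters the product by a matrix of rank at most $k$. Hence
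\[
M_\epsilon=GS^{\epsilon_1}\cdots GS^{\epsilon_{2r}}G-G^{2r+1}
\]
has rank at most $(4r^2+3r)k\le7r^2k$. Its norm is at most $2\eta^{-2r-1}$, so $|\tr M_\epsilon|\le14r^2k\eta^{-2r-1}$.

Put $x=4w^2/\eta^2\le1/4$. Summing over $\epsilon$ and $r$ in \eqref{eq:neumann}, the difference in the lemma is at most
\[
\frac{14k}\eta\sum_{r\ge1}r^2x^r=\frac{14k}\eta\cdot\frac{x(1+x)}{(1-x)^3}\le\frac{42kx}\eta=168\,kw^2\eta^{-3}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}

Since $\osc_m$ is lower semicontinuous, it suffices to treat finite truncations that contain $J$. By Lemma~\ref{lem:basic}(a) we may also assume that the configuration is rational, as each $\xi_j$ can be approximated from below. Define $\xi_j'=0$ for $j\in J$ and $\xi'_j=\xi_j$ otherwise. Write $\nu=\nu_{w,\xi}$ and $\nu'=\nu_{w,\xi'}$.

We first compare $\nu$ with $\nu'$. By Lemma~\ref{lem:basic}(b), $s_\nu(z)=n^{-1}\E_\theta\tr(A(\theta)-z)^{-1}$. Replace $k_j$ by $0$ for one $j\in J$ at a time. At each stage, once the phases other than $\theta_j$ are fixed, the remaining terms of \eqref{eq:A} form a Hermitian Toeplitz matrix. So Lemma~\ref{lem:move} applies, and for $\im z=\eta$ it gives
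\begin{equation}\label{eq:stieltjes}
|s_\nu(z)-s_{\nu'}(z)|\le168\,\eta^{-3}\sum_{j\in J}\xi_jw_j^2\le168\,hV/\eta .
\end{equation}
Since $\widehat\psi$ vanishes near the origin, there is a Schwartz function $g$ with $\widehat g(t)=e^{|t|}\widehat\psi(t)$. Then $\psi$ is the convolution of $g$ with the Poisson kernel $\pi^{-1}(1+x^2)^{-1}$. Hence
\[
\int\psi\Bigl(\frac{x-y}\eta\Bigr)\nu(dy)=\frac\eta\pi\int g(a)\,\im s_\nu(x-a\eta+i\eta)\,da,
\]
and the same holds for $\nu'$. Together with \eqref{eq:stieltjes}, this shows that
\begin{equation}\label{eq:compare}
\osc_m(\nu)\le\osc_m(\nu')+ChV .
\end{equation}

It remains to bound $\osc_m(\nu')$. In $H_{w,\xi'}(\theta)$, the indices in $J$ contribute the scalar $\sum_{j\in J}2w_j\cos\theta_j$, which is independent of the other terms. So $\nu'$ is the convolution of a probability measure with the law of this scalar, and
\[
|\widehat{\nu'}(t/\eta)|\le\prod_{j\in J}\bigl|\E_\theta\, e^{ix_j\cos\theta_j}\bigr|,\qquad x_j=2w_jt/\eta .
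\]
If $1/2\le|t|\le2$, then $|w_j|/\eta\le|x_j|\le1$. For $|x|\le1$,
\[
0\le\E_\theta\,e^{ix\cos\theta}=\E_\theta\cos(x\cos\theta)\le1-\frac{x^2}4+\frac{x^4}{64}\le e^{-x^2/5}.
\]
Thus $|\widehat{\nu'}(t/\eta)|\le e^{-V/5}$ on the support of $\widehat\psi$. By Fourier inversion,
\[
\osc_m(\nu')\le\frac1{2\pi}\int|\widehat\psi(t)|\,|\widehat{\nu'}(t/\eta)|\,dt\le Ce^{-V/5}.
\]
Combining this with \eqref{eq:compare} proves the proposition. \qed

\section{Approximation of the eigenvalue distribution by phase averaging}\label{sec:phase}

This section contains the proof of Proposition~\ref{prop:phase}. In \cite{BS}, random phases arise from the equidistribution of $(k_j\phi)_j$ for a random frequency $\phi$. We make this idea quantitative by a second moment computation with two independent frequencies.

Fix $v\in\R^K$, and assume without loss of generality that $t\ge0$. For $\xi\in[0,1]^K$ and $\theta\in\T^K$, set
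\[
\Psi(\xi,\theta)=\langle\one,e^{itH_{v,\xi}(\theta)}\one\rangle,\qquad\Phi(\xi)=\E_\theta\Psi(\xi,\theta)=\widehat\nu_{v,\xi}(t).
\]
Since $\|e^{itH}-e^{itH'}\|\le t\|H-H'\|$ for bounded self-adjoint operators, we have
\begin{equation}\label{eq:lip}
|\Psi(\xi,\theta)-\Psi(\xi,\theta')|\le2t\sum_j|v_j|\,|e^{i\theta_j}-e^{i\theta_j'}| .
\end{equation}
The operator $H_{v,\xi}(\theta)$ is not norm continuous in $\xi$. The following averaged estimate takes the place of such continuity.

\begin{lemma}\label{lem:cont}
For every $\xi\in[0,1]^K$ and $\delta>0$,
\[
\E_\theta\sup_{\xi':\,\|\xi'-\xi\|_\infty\le\delta}|\Psi(\xi',\theta)-\Psi(\xi,\theta)|\le C(1+tW)^2\sqrt\delta .
\]
\end{lemma}

\begin{proof}
Regard $L^2[0,1]$ as a subspace of $L^2(\R)$ with orthogonal projection $P$, and let $(\tau_af)(x)=f(x-a)$. Then $S_y=P\tau_yP$ and $S_y^*=P\tau_{-y}P$. For $|y|\le1$ we have $P\tau_yP=\tau_y1_{I_y}$, where $I_y=[0,1]\cap[-y,1-y]$. Therefore
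\[
[\tau_a,P\tau_yP]=\tau_{y+a}(1_{I_y}-1_{I_y-a}).
\]
Let $B_y$ be the set of points within distance $\delta$ of an endpoint of $I_y$, so that $|B_y|\le4\delta$. With $H=H_{v,\xi}(\theta)$, for all $|a|\le\delta$ and $f\in L^2(\R)$ we get
\[
\|[\tau_a,H]f\|_2\le\sum_j|v_j|\bigl(\|1_{B_{\xi_j}}f\|_2+\|1_{B_{-\xi_j}}f\|_2\bigr).
\]
Let $f_s=e^{isH}\one$, which is supported in $[0,1]$, and let $m_s=\sup_{|a|\le\delta}\|\tau_af_s-f_s\|_2$. Duhamel's formula gives
\[
\|\tau_af_s-f_s\|_2\le\|\tau_a\one-\one\|_2+\int_0^s\|[\tau_a,H]f_r\|_2\,dr .
\]
By Lemma~\ref{lem:basic}(d), $\E_\theta\|1_{B_y}f_r\|_2\le2\sqrt\delta$. Hence $\E_\theta m_s\le(\sqrt2+4sW)\sqrt\delta$.

Now let $H'=H_{v,\xi'}(\theta)$ with $\|\xi'-\xi\|_\infty\le\delta$. Since $(P\tau_{y'}P-P\tau_yP)f_s=P\tau_y(\tau_{y'-y}f_s-f_s)$, we have $\|(H'-H)f_s\|_2\le2Wm_s$. A second use of Duhamel's formula yields
\[
|\Psi(\xi',\theta)-\Psi(\xi,\theta)|\le2W\int_0^tm_s\,ds .
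\]
The right side does not depend on $\xi'$, and its average obeys the stated bound.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $\xi$ be uniform on $[0,1]^K$, let $k_j=\lfloor N\xi_j\rfloor$, and let $\phi,\phi'$ be uniform on $\T$, with $\xi,\phi,\phi'$ independent. On an extension of the probability space there is a uniform random element $(\tilde\xi,\theta,\theta')$ of $[0,1]^K\times\T^K\times\T^K$ such that, for every $j$,
\[
\max\bigl(|\tilde\xi_j-\xi_j|,\,|\tilde\xi_j-k_j/N|\bigr)\le2N^{-1/3},\qquad
\E|e^{i\theta_j}-e^{ik_j\phi}|+\E|e^{i\theta'_j}-e^{ik_j\phi'}|\le CN^{-1/6}.
\]
\end{lemma}

\begin{proof}
Put $M=\lfloor N^{2/3}\rfloor$ and $L=\lceil N^{1/6}\rceil$. Split $[N]$ into blocks of consecutive integers, each of size between $M$ and $2M$. Split $\T^2$ into $L^2$ congruent squares, and translate all of them by $-y$, where $y$ is uniform on $\T^2$ and independent of $(\xi,\phi,\phi')$. Call the translated squares $Q_l$, $l\in[L^2]$.

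For a block $B$, let $f_B(l)$ be the fraction of $k\in B$ with $(k\phi,k\phi')\in Q_l$. The points $y+(k\phi,k\phi')$, $k\in\Z$, are uniform on $\T^2$ and pairwise independent. So $f_B(l)$ has mean $L^{-2}$ and variance at most $L^{-2}M^{-1}$, and
\begin{equation}\label{eq:TV}
\E\sum_l|f_B(l)-L^{-2}|\le LM^{-1/2}\le CN^{-1/6}.
\end{equation}

Condition on $(\phi,\phi',y)$, and carry out the following construction independently for each $j$. Given the block $B$ containing $k_j$, the label $l_j$ of the square containing $(k_j\phi,k_j\phi')$ has law $f_B$. Couple it maximally with a uniform label $\tilde l_j$. Then, using fresh randomness, choose $(\theta_j,\theta_j')$ uniformly in $Q_{\tilde l_j}$ and $\tilde\xi_j$ uniformly in the interval $\{x:\lfloor Nx\rfloor\in B\}$.

Given $B$, the pair $(\theta_j,\theta_j')$ is uniform on $\T^2$ and independent of $\tilde\xi_j$. Each block occurs with probability equal to the length of its interval. Hence the triples $(\tilde\xi_j,\theta_j,\theta'_j)$ are independent and uniform, conditionally on $(\phi,\phi',y)$ and therefore also unconditionally.

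The numbers $\xi_j$, $k_j/N$ and $\tilde\xi_j$ lie in one interval of length at most $2M/N$, which gives the first bound. By \eqref{eq:TV}, $\P(l_j\ne\tilde l_j)\le CN^{-1/6}$. The squares have side $2\pi/L$, and the second bound follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:phase}}

In the setting of Lemma~\ref{lem:equi}, define
\begin{align*}
X&=\Psi(k/N,\phi k)-\Phi(\xi), & Y&=\Psi(\tilde\xi,\theta)-\Phi(\tilde\xi),\\
X'&=\Psi(k/N,\phi'k)-\Phi(\xi), & Y'&=\Psi(\tilde\xi,\theta')-\Phi(\tilde\xi).
\end{align*}
All four variables are bounded by $2$. Given $\xi$, the variables $X$ and $X'$ are independent, and by Lemma~\ref{lem:basic}(b) both have mean $\widehat\mu_A(t)-\widehat\nu_{v,\xi}(t)$. Given $\tilde\xi$, the variables $Y$ and $Y'$ are independent with mean zero. It follows that
\[
\E|\widehat\mu_A(t)-\widehat\nu_{v,\xi}(t)|^2=\E X\overline{X'}-\E Y\overline{Y'}\le2\E|X-Y|+2\E|X'-Y'| .
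\]
Next,
\[
|X-Y|\le|\Psi(k/N,\phi k)-\Psi(k/N,\theta)|+|\Psi(k/N,\theta)-\Psi(\tilde\xi,\theta)|+|\Phi(\xi)-\Phi(\tilde\xi)| .
\]
By \eqref{eq:lip} and Lemma~\ref{lem:equi}, the first term has mean at most $CtWN^{-1/6}$. For the other two terms we apply Lemma~\ref{lem:cont} at the point $\tilde\xi$, which is independent of $\theta$, with $\delta=2N^{-1/3}$. We conclude that $\E|X-Y|\le C(1+tW)^2N^{-1/6}$. The same bound holds for $\E|X'-Y'|$, and the Cauchy--Schwarz inequality finishes the proof. \qed

\section{Coupling of the entries with the environment}\label{sec:couple}

Proposition~\ref{prop:couple} rests on the representation of heavy-tailed order statistics from \cite{LWZ}. For $0<u<1$, let $q(u)=\inf\{t\ge0:\P(|a_0|\ge t)\le u\}$. This function is nonincreasing, $c_N=q(1/N)$, and $q$ maps the uniform law on $(0,1)$ to the law of $|a_0|$.

We need two standard consequences of \eqref{eq:tail}; see \cite[Theorems 1.5.2, 1.5.6 and 1.5.12]{BGT}. First,
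\begin{equation}\label{eq:RV}
q(xu)/q(u)\to x^{-1/\alpha}\qquad\text{as }u\to0,\text{ locally uniformly in }x>0 .
\end{equation}
Second, fix $\alpha'\in(\alpha,2)$. Potter's bound provides $u_0\in(0,1)$ such that $q(xu)/q(u)\le2x^{-1/\alpha'}$ whenever $x\ge1$ and $xu\le u_0$. As $q$ is monotone, it follows that
\begin{equation}\label{eq:potter}
q(xu)/q(u)\le2(u_0x)^{-1/\alpha'}\qquad\text{for }u\le u_0\text{ and }1\le x<1/u .
\end{equation}

\subsection{Proof of Proposition \ref{prop:couple}}

The variables $\Gamma_j/\Gamma_N$, $j\in[N]$, are distributed as the order statistics of $N$ independent uniform variables. Put $|v_j|=q(\Gamma_j/\Gamma_N)/c_N$. Given $\omega$, choose the signs of the $v_j$ independently, according to the conditional law of the sign of $a_0$ given $|a_0|=c_N|v_j|$. Let $\pi(0),\pi(1),\ldots,\pi(N-1)$ be the distinct values of the sequence $(\lfloor N\xi_j\rfloor)_{j\ge0}$, listed in order of first appearance. Then $\pi$ is a uniform permutation independent of $v$, and (i) and (ii) hold.

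To prove (iii), fix a realization with $\Gamma_N/N=1+O(N^{-1/3})$, which holds almost surely. By \eqref{eq:RV}, $|v_j|\to\Gamma_j^{-1/\alpha}=w_j$ for each fixed $j$. For all large $N$ we have $N/\Gamma_N\ge1/2$. Then \eqref{eq:potter} gives $|v_j|\le2(u_0\Gamma_j/2)^{-1/\alpha'}$ for every $j$ with $\Gamma_j\ge2$. This bound is square summable in $j$, so $\varepsilon_N\to0$ by dominated convergence.

Now assume \eqref{eq:pareto}, and fix $0<\delta<\min(\kappa/\alpha,\,1/3,\,1/\alpha-1/2)$. Inverting the tail gives $q(u)=(\ell_\infty/u)^{1/\alpha}(1+O(u^\delta))$ uniformly in $u\in(0,1)$. Hence, uniformly in $j\in[N]$,
\[
|v_j|=w_j\Bigl(\frac{\Gamma_N}N\Bigr)^{1/\alpha}\,\frac{1+O((\Gamma_j/\Gamma_N)^\delta)}{1+O(N^{-\delta})}=w_j+O\bigl(N^{-\delta}w_j(1+\Gamma_j^\delta)\bigr).
\]
Because $\delta<1/\alpha-1/2$, the sequence $w_j(1+\Gamma_j^\delta)$ is square summable, and $\sum_{j\ge N}w_j^2=O(N^{-2\delta})$. Therefore $\varepsilon_N=O(N^{-\delta})$. \qed

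\section{Further properties of the limiting distributions}\label{sec:further}

We turn to Theorem~\ref{thm:further}. Its three parts are independent of one another.

\subsection{Proof of part (a)}

A very large entry near the corner of the matrix splits off a small group of eigenvalues. The next lemma shows that the width of this group is governed only by the diagonals near the main diagonal or near the corner.

\begin{lemma}\label{lem:corner}
Let $0<h<1/8$. Let $(w,\xi)$ be a configuration containing a point $(w_*,\xi_*)$ with $w_*>0$ and $1-2h<\xi_*<1-h$. Let $\sigma^2$ be the sum of $w_j^2$ over the other points, and let $\sigma_0^2$ be the part of this sum with $\xi_j\notin(2h,1-4h)$. Suppose that $r>0$ satisfies
\begin{equation}\label{eq:corner}
\frac{2\sigma_0^2}{r^2}+\frac{2\sigma^2}{hw_*^2}+\frac{12\sigma^4}{hw_*^2r^2}\le\frac16 .
\end{equation}
Then $\nu_{w,\xi}([w_*-r,w_*+r])\ge h/2$ and $\nu_{w,\xi}((w_*/2,\infty))\le3h$.
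\end{lemma}

\begin{proof}
Both conclusions are preserved under weak limits. The hypotheses survive truncation, and they survive small changes of the positions in a finite configuration. So we may assume that the configuration is rational, and work with the matrix \eqref{eq:A}. Write this matrix as $X+A$, where $X$ is the term of the distinguished point and $A$ is the sum of the others. Let $d=n(1-\xi_*)$, so that $hn<d<2hn$.

The matrix $X$ has the eigenvalues $w_*$ and $-w_*$, each with multiplicity $d$, and its other eigenvalues vanish. Let $U$ be an $n\times d$ matrix whose columns form an orthonormal basis of the eigenspace of $w_*$. These columns are supported on the first $d$ and the last $d$ coordinates. Hence $U^*Z^kU=0$ for $d\le k\le n-2d$, and in particular for $k/n\in(2h,1-4h)$. Averaging over the phases in $A$, we obtain
\begin{equation}\label{eq:three}
\E_\theta\|U^*AU\|_\f^2\le2d\sigma_0^2,\qquad\E_\theta\|A\|_\f^2\le2n\sigma^2,\qquad\E_\theta\tr A^4\le12n\sigma^4 .
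\end{equation}
For the last bound, note that a term in the expansion of $A^4$ has nonzero mean only if its four phases cancel in two pairs. There are three pairings, each has total weight $(2\sigma^2)^2$, and a product of shifts has trace at most $n$.

Let $Y$ be the pseudo-inverse of $X-w_*I$. Then $\|Y\|\le1/w_*$ and $(X-w_*I)Y=I-UU^*$. A direct computation gives
\[
(X+A-w_*I)(U-YAU)=UU^*AU-AYAU .
\]
Let $P$ be the spectral projection of $X+A$ for the complement of $[w_*-r,w_*+r]$. The last identity implies that
\[
\|PU\|_\f\le\|YAU\|_\f+r^{-1}\|U^*AU\|_\f+r^{-1}\|AYAU\|_\f .
\]
H\"older's inequality for Schatten norms gives $\|AYAU\|_\f^2\le w_*^{-2}\tr A^4$. By \eqref{eq:three}, \eqref{eq:corner} and $n<d/h$,
\[
\E_\theta\|PU\|_\f^2\le3\Bigl(\frac{2n\sigma^2}{w_*^2}+\frac{2d\sigma_0^2}{r^2}+\frac{12n\sigma^4}{w_*^2r^2}\Bigr)\le\frac d2 .
\]
Since $\tr(I-P)\ge\tr U^*(I-P)U=d-\|PU\|_\f^2$, the first claim follows.

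The matrix $X$ has $d$ positive eigenvalues. By Weyl's inequalities, $X+A$ has at most $d$ more eigenvalues above $w_*/2$ than $A$ has. Thus $\nu_{w,\xi}((w_*/2,\infty))\le d/n+8\sigma^2/w_*^2\le3h$, by \eqref{eq:three} and \eqref{eq:corner}.
\end{proof}

We apply the lemma to $\omega$, with $h$ small. By the scaling of the Poisson process, for a Borel set $B\subseteq[0,1]$ the sum $\sum_{j:\,\xi_j\in B}w_j^2$ has the law of $|B|^{2/\alpha}\sum_jw_j^2$. Hence there is $C_0=C_0(\alpha)$ such that, with probability at least $1/2$,
\begin{equation}\label{eq:sums}
\sum_jw_j^2\le C_0,\qquad\sum_{j:\,\xi_j\notin(2h,1-4h)}w_j^2\le C_0h^{2/\alpha}.
\end{equation}
Consider the region $\mathcal R=(h^{-1-1/\alpha},\infty)\times(1-2h,1-h)$. The number of points in $\mathcal R$ is Poisson with mean $h^{2+\alpha}$, and it is independent of the points outside $\mathcal R$. So with probability at least $h^{2+\alpha}/4$, there is exactly one point $(w_*,\xi_*)$ in $\mathcal R$, and the other points satisfy \eqref{eq:sums}.

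On this event take $r=(24C_0)^{1/2}h^{1/\alpha}$. The left side of \eqref{eq:corner} is at most $1/12+2C_0h^{1+2/\alpha}+C_0h/2$, so Lemma~\ref{lem:corner} applies when $h$ is small. If $\beta\le1$, it gives $[\nu^\omega]_\beta\ge(h/2)(2r)^{-\beta}$. Suppose that $\beta>1$ and that $\nu^\omega$ has a continuous density $\rho$. By the lemma, there are points $x\in[w_*-r,w_*+r]$ and $y\in[w_*,w_*+24r]$ with $\rho(x)\ge h/(4r)$ and $\rho(y)\le h/(8r)$. Hence $[\nu^\omega]_\beta\ge(h/8r)(25r)^{1-\beta}$. In all cases there is $c_1=c_1(\alpha,\beta)>0$ such that, for all small $h$,
\[
\P\bigl([\nu^\omega]_\beta\ge c_1h^{1-\beta/\alpha}\bigr)\ge h^{2+\alpha}/4 .
\]
Letting $h\to0$ shows that $\E[\nu^\omega]_\beta^p=\infty$ whenever $p(\beta/\alpha-1)>2+\alpha$. \qed

\subsection{Proof of part (b)}

Since $\alpha\ge1$, almost surely $\sum_{j:\,\xi_j\in I}w_j=\infty$ for every interval $I\subseteq[0,1]$ of positive length. Fix such an environment, a point $x\in\R$ and $\delta>0$. We show that $\nu^\omega([x-4\delta,x+4\delta])>0$.

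For $y\in[0,1]$ and $\vartheta\in\T$, let $f(y,\vartheta)=(e^{i\vartheta}S_y+e^{-i\vartheta}S_y^*)\one$. This is a continuous map into $L^2[0,1]$, and
\[
\|f(y,\vartheta)\|_2\le2,\qquad f(y,\pi)=-f(y,0),\qquad f(0,0)=2\cdot\one .
\]
Choose $K_0$ with $\sum_{j\ge K_0}w_j^2\le\delta^2/16$. The function $x\one-\sum_{j<K_0}w_jf(\xi_j,0)$ is a finite sum of terms of the form $af(y,0)$ with $a\in\R$.

Each such term can be approximated as follows. Given $\varepsilon>0$, take an interval $I$ of positive length on which $\|f(\cdot,0)-f(y,0)\|_2\le\varepsilon$. The weights with positions in $I$ tend to zero and have infinite sum. So we can pick finitely many indices $j\ge K_0$, not used before, with $\xi_j\in I$ and with total weight within $\varepsilon$ of $|a|$. Give them the phase $0$ if $a\ge0$, and the phase $\pi$ otherwise. The sum of $w_jf(\xi_j,\theta_j)$ over these indices is then within $(|a|+\varepsilon+2)\varepsilon$ of $af(y,0)$.

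Taking $\varepsilon$ small, we find a finite set $J\supseteq[K_0]$ and phases $(\theta_j)_{j\in J}$ such that
\[
\Bigl\|\sum_{j\in J}w_jf(\xi_j,\theta_j)-x\one\Bigr\|_2<\delta .
\]
By continuity, uniform phases satisfy this inequality with some probability $p_0>0$.

Let $H(\theta)$ be the operator of any finite truncation containing $J$. The terms with $j\notin J$ contribute to $H(\theta)\one$ an independent vector whose mean square norm is at most $4\sum_{j\ge K_0}w_j^2\le\delta^2/4$. Hence $\|(H(\theta)-x)\one\|_2\le2\delta$ with probability at least $3p_0/4$. On that event, Chebyshev's inequality shows that the spectral measure at $\one$ gives mass at least $3/4$ to $[x-4\delta,x+4\delta]$. So the measure of the truncation gives this closed interval mass at least $p_0/2$. The same is then true of the weak limit $\nu^\omega$. \qed

\subsection{Proof of part (c)}

We use the moment formula of \cite{BDJ}, in the form given in \cite[Theorem 2.2]{LW} with $b=1$. The measure $\gamma$ is symmetric and determined by its moments, and
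\begin{equation}\label{eq:moments}
\int x^{2r}\gamma(dx)=\sum_\pi\mathrm{Vol}\Bigl\{(x,y)\in[0,1]\times[-1,1]^r:\ x+\sum_{l=1}^{l'}\epsilon_\pi(l)y_{\pi(l)}\in[0,1]\text{ for }1\le l'\le2r\Bigr\}.
\end{equation}
Here $\pi$ runs over the pairings of $\{1,\ldots,2r\}$, and $\pi(l)\in\{1,\ldots,r\}$ labels the pair containing $l$. The sign $\epsilon_\pi(l)$ is $+1$ for the smaller element of a pair and $-1$ for the larger.

Let $\nu_n$ be the measure of the configuration $(n^{-1/2},k/n)_{1\le k<n}$. By Lemma~\ref{lem:basic}(b), its $l$-th moment is $n^{-1-l/2}$ times the number of walks in $[n]$ with $l$ nonzero steps in which each step $k$ occurs as often as $-k$. There are no such walks for odd $l$. For $l=2r$, the walks with fewer than $r$ distinct step lengths number $O(n^r)$ and are negligible. Every other walk determines a pairing, and the normalized count for a given pairing is, up to $O(1/n)$, a Riemann sum for the corresponding volume in \eqref{eq:moments}. Hence $\nu_n$ converges weakly to $\gamma$.

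Fix $m\ge3$ and put $h=10m4^{-m}<1$. For large $n$, apply Proposition~\ref{prop:smooth} to $\nu_n$ with $J=\{k:1\le k\le hn\}$. Here $V=4^m\lfloor hn\rfloor/n\to10m$ as $n\to\infty$. By lower semicontinuity,
\[
\osc_m(\gamma)\le C(10mh+e^{-2m})\le Cm^24^{-m}.
\]
The same bound is trivial for $m\le2$. Lemma~\ref{lem:LP} now gives $[\gamma]_\beta<\infty$ for every $\beta<2$. \qed

\begin{thebibliography}{99}

\bibitem{Bai}
Z.~D. Bai, \emph{Methodologies in spectral analysis of large dimensional random matrices, a review}, Statist. Sinica, 9 (1999), pp.~611--677.

\bibitem{BDG}
S.~Belinschi, A.~Dembo, and A.~Guionnet, \emph{Spectral measure of heavy tailed band and covariance random matrices}, Comm. Math. Phys., 289 (2009), pp.~1023--1055.

\bibitem{BG}
G.~Ben Arous and A.~Guionnet, \emph{The spectrum of heavy tailed random matrices}, Comm. Math. Phys., 278 (2008), pp.~715--751.

\bibitem{BGT}
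N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BS}
R.~Biswas and A.~Sen, \emph{Limiting eigenvalue distribution of heavy-tailed Toeplitz matrices}, arXiv:2304.12564 (2023).

\bibitem{BGHS}
A.~Bose, S.~Guha, R.~S. Hazra, and K.~Saha, \emph{Circulant type matrices with heavy tailed entries}, Statist. Probab. Lett., 81 (2011), pp.~1706--1716.

\bibitem{BV}
A.~Bose and P.~Vishwakarma, \emph{Revisiting Toeplitz and Hankel random matrices via $*$-convergence of circulant-type matrices}, arXiv:2605.16160 (2026).

\bibitem{BDJ}
W.~Bryc, A.~Dembo, and T.~Jiang, \emph{Spectral measure of large random Hankel, Markov and Toeplitz matrices}, Ann. Probab., 34 (2006), pp.~1--38.

\bibitem{DR}
A.~Debussche and M.~Romito, \emph{Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise}, Probab. Theory Related Fields, 158 (2014), pp.~575--596.

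\bibitem{FP}
N.~Fournier and J.~Printems, \emph{Absolute continuity for some one-dimensional processes}, Bernoulli, 16 (2010), pp.~343--360.

\bibitem{FL}
D.~Freedman and D.~Lane, \emph{The empirical distribution of the Fourier coefficients of a sequence of independent, identically distributed long-tailed random variables}, Z. Wahrsch. Verw. Gebiete, 58 (1981), pp.~21--39.

\bibitem{HM}
C.~Hammond and S.~J. Miller, \emph{Distribution of eigenvalues for the ensemble of real symmetric Toeplitz matrices}, J. Theoret. Probab., 18 (2005), pp.~537--566.

\bibitem{KKM}
T.~Kailath, S.-Y. Kung, and M.~Morf, \emph{Displacement ranks of matrices and linear equations}, J. Math. Anal. Appl., 68 (1979), pp.~395--407.

\bibitem{LWZ}
R.~LePage, M.~Woodroofe, and J.~Zinn, \emph{Convergence to a stable distribution via order statistics}, Ann. Probab., 9 (1981), pp.~624--632.

\bibitem{LW}
D.-Z. Liu and Z.-D. Wang, \emph{Limit distribution of eigenvalues for random Hankel and Toeplitz band matrices}, J. Theoret. Probab., 24 (2011), pp.~988--1001; arXiv:0904.2958.

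\bibitem{Pet}
V.~V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{SV}
A.~Sen and B.~Vir\'ag, \emph{Absolute continuity of the limiting eigenvalue distribution of the random Toeplitz matrix}, Electron. Commun. Probab., 16 (2011), pp.~706--711.

\end{thebibliography}
\end{document}
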